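\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{thm*}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\title{Sharp criteria for Dehn twists to generate \\ free subgroups of symplectic mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given any number of Lagrangian spheres in an exact or a closed monotone symplectic manifold, we give inequalities between the ranks of their Floer cohomology groups which force the $k$-th powers of their Dehn twists to generate a free group. For two spheres in an exact manifold, this is a theorem of Keating. The constant in the inequalities is $3-2\sqrt2$ for $k=1$, and is asymptotic to $k-1$, as the ranks grow, for $k\geq 2$. We show that these constants are optimal, for every $k$ and in every dimension at least four.
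\end{abstract}

\tableofcontents

\section{Introduction}

A framed Lagrangian sphere $L$ in a symplectic manifold $M$ determines a Dehn twist $\tau_L$, which we view as an element of $\pi_0(Symp(M))$. Monodromy groups of singularities and of Lefschetz pencils are generated by such twists, usually by a large number of them. One would like to read off the relations between the twists from the way the spheres intersect. We ask when the ranks of Floer cohomology guarantee that there are no relations.

Write $hf(L,L')$ for the dimension of $HF(L,L')$ over $\Z_2$. Call a pair of Lagrangian spheres \emph{admissible} if $hf(L,L')\geq2$ and $L$, $L'$ are not quasi-isomorphic in the ungraded Fukaya category. The second condition is automatic when $hf(L,L')\geq3$. Extending work of Ishida on surfaces \cite{Ishida}, Keating proved the following.

\begin{thm*}[Keating {\cite[Theorem 1.1]{Keating}}]
If $(L,L')$ is an admissible pair in an exact symplectic manifold with contact type boundary, of dimension at least four, then $\tau_L$ and $\tau_{L'}$ generate a free group of rank two.
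\end{thm*}

Versions for two spherical twists of a triangulated category are due to Volkov \cite{Volkov} and to Barbacovi and Kikuta \cite{BK}. The results we know of for more than two spherical objects need information beyond ranks. Licata treats a specific zigzag algebra \cite{Licata}, Volkov treats certain triples which sit in an exact triangle \cite{Volkov}, and Kim \cite{Kim}, adapting an argument of Humphries \cite{Humphries}, works under a formality hypothesis. On surfaces, Hamidi-Tehrani showed that curves whose pairwise intersection numbers all lie between $h$ and $h^2/6$, for some $h>0$, give a free group \cite{HT}.

Our main result allows any number of spheres, and also allows closed manifolds. Throughout, $M$ has dimension $2n\geq4$, and is either exact with contact type boundary, or closed and monotone. An \emph{admissible family} is a family $(L_i)$ of at least two Lagrangian spheres, any two of which form an admissible pair. We put $h_{ij}=hf(L_i,L_j)$.

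\begin{thm}\label{th:first}
Let $(L_i)$ be an admissible family in $M$ such that
\begin{equation}\label{eq:first}
h_{jl}\leq(3-2\sqrt2)\,h_{ij}h_{il}\qquad\text{for all distinct } i,j,l.
\end{equation}
Then the twists $\tau_{L_i}$ freely generate a free subgroup of $\pi_0(Symp(M))$.
\end{thm}

For two spheres, condition \eqref{eq:first} is empty. So Theorem \ref{th:first} contains Keating's theorem, and shows that it holds unchanged in closed monotone manifolds. For proper powers of the twists, a much larger constant works.

\begin{thm}\label{th:powers}
Let $(L_i)$ be an admissible family in $M$, and let $k_i\geq2$ be integers such that
\begin{equation}\label{eq:powers}
h_{jl}\leq(k_i-1)(h_{ij}-1)(h_{il}-1)\qquad\text{for all distinct } i,j,l.
\end{equation}
Then the powers $\tau_{L_i}^{k_i}$ freely generate a free subgroup of $\pi_0(Symp(M))$.
\end{thm}

In both theorems, we prove that the free group acts faithfully on quasi-isomorphism classes of Lagrangian spheres. Neither constant can be improved. Set
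\[
\theta_1=3-2\sqrt2,\qquad\theta_k=k-1\quad(k\geq2).
\]

\begin{thm}\label{th:sharp}
Let $n\geq2$, $k\geq1$ and $\theta>\theta_k$. There are exact symplectic $2n$-manifolds with contact type boundary, containing framed Lagrangian spheres $L_0,\dots,L_m$ with $\min_{i\neq j}h_{ij}$ as large as we wish, such that
\[
h_{jl}\leq\theta\,h_{ij}h_{il}\qquad\text{for all distinct } i,j,l,
\]
and such that $\tau_{L_0}^k,\dots,\tau_{L_m}^k$ satisfy a non-trivial relation in $\pi_0(Symp(M))$.
\end{thm}

Thus, for families with large Floer ranks, $\theta_k$ is the exact threshold at which a bound on the ratios $h_{jl}/(h_{ij}h_{il})$ stops implying that $k$-th powers generate freely. We record two consequences of Theorem \ref{th:first}. The last sentence uses the fact that for $n$ even, Dehn twists have finite order up to smooth isotopy (see \cite{KRW}).

\begin{cor}
If the $h_{ij}$, $i\neq j$, are all equal to the same number $h\geq6$, then the $\tau_{L_i}$ generate freely, however many spheres there are. If $M$ is closed and monotone, and two Lagrangian spheres have $|[L]\cdot[L']|\geq3$, then their twists generate freely. In the latter case, for $n$ even, the kernel of $\pi_0(Symp(M))\to\pi_0(\mathit{Diff}(M))$ contains a non-abelian free group.
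\end{cor}

\begin{rmk}
The number of spheres in Theorem \ref{th:sharp} grows as $\theta$ approaches $\theta_k$, and we do not determine the best constant for a fixed number of spheres. For $k\geq2$, it is the leading coefficient in \eqref{eq:powers} that we show to be optimal; we make no such claim for the lower order terms.
\end{rmk}

\section{Outline}

Section \ref{sec:prelim} lists what we need from Floer theory, chiefly Poincar\'e duality and Seidel's long exact sequence. Both are statements about cohomology. Keating's proof uses the formality of the $A_\infty$ algebra of an exact Lagrangian sphere, which can fail in a closed manifold. We use no $A_\infty$ structures.

In Section \ref{sec:iterations} we fix a sphere $E$, and filter each Floer group by the powers of the ideal of morphisms which act as zero on $HF(E,-)$. This is an instance of a ghost ideal \cite{Christensen}. The idea of following ranks of maps through iterated exact triangles, with the help of duality, appears in \cite[Section 3]{Volkov}. We identify all the graded pieces of the filtration (Proposition \ref{th:filtration}). Section \ref{sec:bounds} deduces two estimates.
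\begin{itemize}
\item If $(E,X)$ and $(E,Y)$ are admissible, then
\[
\big|\,hf(X,\tau_E^kY)-|k|\,hf(E,X)\,hf(E,Y)\,\big|\leq hf(X,Y).
\]
This is the analogue of the classical inequality for curves \cite[Expos\'e 4]{FLP}. The lower bound in \cite[Proposition 7.4]{Keating} has $\min(|k|,2)$ in place of $|k|$. (Proposition \ref{th:twosided}.)
\item If $hf(A,X)$ and $hf(\tau_E^kX,C)$ are small compared with $hf(E,X)$, then $hf(A,C)$ is at least about $(|k|-1)\,hf(E,A)\,hf(E,C)$. (Proposition \ref{th:three}.)
\end{itemize}
Section \ref{sec:conclusion} proves Theorem \ref{th:first} from the first estimate, by adapting the ping-pong argument of \cite{HT}. It proves Theorem \ref{th:powers} by adding the second estimate to Ishida's argument.

Section \ref{sec:examples} proves Theorem \ref{th:sharp}. The examples are built from matching spheres in a Lefschetz fibration, and the relation comes from two spheres that are disjoint.

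\section{Floer cohomology of Lagrangian spheres: preliminaries}\label{sec:prelim}

\subsection{Conventions and standard properties}

From now on, a `sphere' in $M$ is a Lagrangian sphere in its interior. Framings are arbitrary until Section \ref{sec:examples}. Floer cohomology is ungraded, with $\Z_2$ coefficients. As $n\geq2$, spheres are simply connected, so they are exact or monotone when $M$ is. In the monotone case, $HF(X,Y)$ is defined when $X$ and $Y$ have the same mod 2 count of Maslov index two discs through a point. It is implicit in our hypotheses that the $L_i$ all have the same count. Symplectomorphisms preserve it, and we consider only spheres with that count.

We use the following three facts.

\begin{itemize}
\item[(F1)] Spheres are the objects of a $\Z_2$-linear category $\HH$, with finite dimensional morphism spaces $HF(X,Y)$. Quasi-isomorphism, written $\cong$, means isomorphism in $\HH$. Dehn twists act on $\HH$ by equivalences, and Lagrangian isotopic spheres are isomorphic. If $X$ and $Y$ are transverse, then $|[X]\cdot[Y]|\leq hf(X,Y)\leq|X\cap Y|$. In particular, $hf(X,X)\leq2$.

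\item[(F2)] There are linear maps $\int:HF(X,X)\to\Z_2$ such that, for $a\in HF(X,Y)$ and $b\in HF(Y,X)$, we have $\int ab=\int ba$, and this pairing is perfect. In particular, $hf$ is symmetric.

\item[(F3)] Given $E$ and $Y$, there is a class $u\in HF(Y,\tau_EY)$ such that for every $X$ there is a three-periodic exact sequence
\[
\dots\to HF(E,Y)\otimes HF(X,E)\to HF(X,Y)\to HF(X,\tau_EY)\to\dots
\]
in which the two maps between the displayed terms are composition and $g\mapsto ug$.
\end{itemize}

In the exact case, see \cite[Section 8]{Seidel08} for (F1) and (F2), and \cite{Seidel03}, \cite[Corollary 17.17]{Seidel08} for (F3). In the monotone case, see \cite[Section 2]{Sheridan} for (F1) and (F2), counting curves mod 2. Property (F3) is then due to Wehrheim and Woodward \cite{WW}; for $\Z_2$ coefficients, see Mak and Wu \cite{MW}.

As $\tau_E$ preserves $E$, we have $hf(E,\tau_EY)=hf(E,Y)$. Applying (F3) to $Y$ and to $\tau_E^{-1}Y$ gives, for all spheres,
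\begin{equation}\label{eq:triangle}
\big|\,hf(X,\tau_E^{\pm1}Y)-hf(X,E)\,hf(E,Y)\,\big|\leq hf(X,Y).
\end{equation}

\subsection{Endomorphisms of a sphere in an admissible pair}

In a monotone manifold, the ring $HF(X,X)$ need not be the cohomology ring of $X$. Admissibility forces the two to be isomorphic.

\begin{lem}\label{th:local}
Suppose that $(E,X)$ is admissible. Then $HF(X,X)\cong\Z_2[\epsilon]/(\epsilon^2)$, and every composition $X\to E\to X$ is a multiple of $\epsilon$.
\end{lem}

\begin{proof}
Let $R=HF(X,X)$, and let $U$ be the $R$-module $HF(X,E)$. The ring $R$ has dimension one or two. If it is not $\Z_2[\epsilon]/(\epsilon^2)$, then it is $\Z_2$, $\Z_2\times\Z_2$ or the field with four elements. Suppose that this is the case.

Composition gives a map $HF(E,X)\to\Hom_R(U,R)$. It is injective by (F2), and so bijective by a dimension count. As $U$ is projective, it follows that $HF(E,E)\to\End_R(U)$ is onto. Hence $\dim\End_R(U)\leq2\leq\dim U$. For each of the three rings, this is only possible if $U\cong R$ and $\dim R=2$. The map $HF(E,E)\to\End_R(U)$ is then bijective. Take a generator $a$ of $U$, and $b\in HF(E,X)$ with $ba=1_X$. Then $ab$ acts on $U$ as the identity, so $ab=1_E$. This contradicts $X\not\cong E$.

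For the second claim, suppose that some composition $X\to E\to X$ is invertible. We can then find $a$ and $b$ with $ba=1_X$. The map $r\mapsto arb$ from $R$ to $HF(E,E)$ is injective, hence onto. So $a$ also has a right inverse, which is again a contradiction.
\end{proof}

\section{Ideals and iterations of a Dehn twist}\label{sec:iterations}

In this section and the next, we fix a sphere $E$ and write
\[
X_s=\tau_E^sX,\qquad V_X=HF(E,X),\qquad v_X=\dim V_X.
\]
Note that $v_{X_s}=v_X$, and that if $(E,X)$ is admissible, so is $(E,X_s)$.

\subsection{Two ideals}

Composition defines a map $HF(X,Y)\to\Hom(V_X,V_Y)$. Let $J(X,Y)$ be its kernel, let $F(X,Y)$ be its image, and let $f(X,Y)=\dim F(X,Y)$. Let $I(X,Y)$ be the span of all compositions $X\to E\to Y$. Both $I$ and $J$ are two-sided ideals in $\HH$, and $F(Y,Z)\circ F(X,Y)\subset F(X,Z)$.

A class $g\in HF(Y,X)$ is orthogonal to $I(X,Y)$ if and only if $\int gab=0$ for all $a\in HF(E,Y)$ and $b\in HF(X,E)$. By (F2), this says that $ga=0$ for all $a$. Thus
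\begin{equation}\label{eq:perp}
I(X,Y)^\perp=J(Y,X),\qquad\dim I(X,Y)=f(Y,X).
\end{equation}

\begin{lem}\label{th:onestep}
Let $X$ and $Y$ be any spheres.
\begin{itemize}
\item[(a)] The map $HF(X,Y)\to HF(X,Y_1)$, $g\mapsto ug$, has kernel $I(X,Y)$ and image $J(X,Y_1)$.
\item[(b)] The map $HF(Y_1,X)\to HF(Y,X)$, $g\mapsto gu$, has image $J(Y,X)$.
\item[(c)] The codimension of $F(X,Y_1)$ in $\Hom(V_X,V_{Y_1})$ is $f(Y,X)$.
\item[(d)] $hf(X,Y_1)=hf(X,Y)+v_Xv_Y-2f(Y,X)$. In particular, $f(Y_1,X_1)=f(Y,X)$.
\end{itemize}
\end{lem}

\begin{proof}
The kernel in (a) is given by (F3). Since $I(E,Y)=HF(E,Y)$, it follows that $u\in J(Y,Y_1)$. So the image lies in $J(X,Y_1)$. By exactness, its dimension is
\[
\dim HF(X,Y)/I(X,Y)=\tfrac12\big(hf(X,Y)+hf(X,Y_1)-v_Xv_Y\big).
\]
The right-hand side is unchanged when $(X,Y)$ is replaced by $(Y_1,X)$. By \eqref{eq:perp}, the left-hand side then becomes $\dim J(X,Y_1)$. This proves (a).

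The map in (b) is the transpose of the map in (a), so its image is $I(X,Y)^\perp$. Finally, the map in (a) has kernel of dimension $f(Y,X)$ and cokernel of dimension $f(X,Y_1)$. These add up to $v_Xv_Y$ by (F3), which gives (c) and (d).
\end{proof}

Write $u^s\in HF(Y,Y_s)$ for the composition of $s$ successive classes $u$. Let $J^s$ be the $s$-th power of the ideal $J$, with $J^0=HF$. By induction from (a) and (b),
\begin{equation}\label{eq:Jpowers}
J^s(X,Y_s)=u^s\,HF(X,Y),\qquad J^s(Y,X)=HF(Y_s,X)\,u^s.
\end{equation}
Call a morphism $g$ \emph{torsion} if $u^sg=0$ for some $s$. Torsion morphisms form a two-sided ideal. Indeed, for any $e$ composable with $g$, the class $u^se$ lies in $J^s$. By \eqref{eq:Jpowers} it has the form $e'u^s$, so $u^sg=0$ implies $u^seg=0$.

\subsection{A sphere and its own twists}

\begin{lem}\label{th:self}
Suppose that $(E,X)$ is admissible.
\begin{itemize}
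\item[(a)] $I(X,X)=J(X,X)=(\epsilon)$, and $F(X,X)$ is spanned by the identity.
\item[(b)] $f(X_s,X)=0$ for $s\geq1$.
\item[(c)] $F(X,X_s)$ contains an isomorphism for $s\geq0$, and is all of $\Hom(V_X,V_{X_s})$ for $s\geq2$.
\item[(d)] $hf(X,X_s)=|s|\,v_X^2$ for $s\neq0$.
\end{itemize}
\end{lem}

\begin{proof}
Lemma \ref{th:local} gives $I(X,X)\subset(\epsilon)$. The ideal $J(X,X)$ does not contain $1_X$, so it lies in $(\epsilon)$ too. Their dimensions add up to two by \eqref{eq:perp}, which proves (a).

Suppose that (b) fails, and take the least $s\geq1$ for which there is a non-zero $\gamma\in F(X_s,X)$. Let $r$ be the rank of $\gamma$. By Lemma \ref{th:onestep}(c), the space $F(X,X_s)$ has codimension $f(X_{s-1},X)\leq1$. Therefore $\gamma\circ F(X,X_s)$ has dimension at least $rv_X-1\geq1$. It lies in $F(X,X)$, so it is spanned by the identity. This gives both $r=v_X$ and $rv_X\leq2$, which is impossible as $v_X\geq2$.

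Part (c) is clear for $s=0$. For $s\geq2$, it follows from (b) and Lemma \ref{th:onestep}(c). For $s=1$, the space $F(X,X_1)$ is a hyperplane. In suitable bases of $V_X$ and $V_{X_1}$, its equation is a sum of diagonal matrix entries, so it contains the matrix of a cyclic permutation. Part (d) follows from (a), (b) and Lemma \ref{th:onestep}(d).
\end{proof}

\subsection{The filtration by powers of $J$}

\begin{prop}\label{th:filtration}
Suppose that $(E,X)$ and $(E,Y)$ are admissible. Then for all $s\geq0$,
\[
J^s(X,Y)/J^{s+1}(X,Y)\cong F(X,Y_{-s}).
\]
Consequently, $\sum_{s\geq0}f(X,Y_{-s})\leq hf(X,Y)$.
\end{prop}

\begin{proof}
We first show that every torsion class $g\in HF(X,Y)$ lies in $J$. Suppose that $g\notin J$. Take the largest $t\geq0$ with $u^tg\neq0$. This class lies in $I(X,Y_t)$, so $f(Y_t,X)\neq0$ by \eqref{eq:perp}. Put $r=2-t$. Then $f(Y_2,X_r)\neq0$, so there is a class $g'\in HF(Y_2,X_r)$ outside $J$. Every linear map $V_Y\to V_{Y_2}$ lies in $F(Y,Y_2)$, by Lemma \ref{th:self}(c). So we can choose $e\in HF(Y,Y_2)$ such that
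\[
h=g'eg\in HF(X,X_r)
\]
is not in $J$. The class $h$ is torsion, because $g$ is.

As $h\notin J$, Lemma \ref{th:self}(b) gives $r\geq0$. The same lemma and \eqref{eq:perp} give $I(X,X_s)=0$ for $s\geq1$, so multiplication by $u$ is injective on $HF(X,X_s)$ for all $s\geq1$. Since $h$ is torsion and non-zero, we must have $r=0$ and $uh=0$. Then $h\in I(X,X)=J(X,X)$, a contradiction.

Now consider multiplication by $u^s$ on $HF(X,Y_{-s})$. By \eqref{eq:Jpowers}, its image is $J^s(X,Y)$, and it takes $J(X,Y_{-s})$ onto $J^{s+1}(X,Y)$. By what we have just shown, applied to $Y_{-s}$, its kernel lies in $J(X,Y_{-s})$. It therefore induces the required isomorphism.
\end{proof}

\section{Bounds on Floer ranks}\label{sec:bounds}

\subsection{A two-sided estimate}

\begin{prop}\label{th:twosided}
Suppose that $(E,X)$ and $(E,Y)$ are admissible. For every integer $k$,
\[
\big|\,hf(X,Y_k)-|k|\,v_Xv_Y\,\big|\leq hf(X,Y).
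\]
\end{prop}

\begin{proof}
As $hf(X,Y_k)=hf(Y,X_{-k})$, we may assume that $k\geq0$. Lemma \ref{th:onestep}(d) gives
\[
hf(X,Y_k)=k\,v_Xv_Y+hf(X,Y)-2\sum_{s=0}^{k-1}f(Y,X_{-s}).
\]
By Proposition \ref{th:filtration}, the sum lies between $0$ and $hf(X,Y)$.
\end{proof}

\subsection{An estimate involving three spheres}

The second estimate uses the fact that the spaces $F(X,Y)$ can be composed.

\begin{lem}\label{th:linear}
Let $V'$, $V$ and $V''$ be finite dimensional vector spaces. Let $\mathcal A\subset\Hom(V',V)$ and $\mathcal B\subset\Hom(V,V'')$ be subspaces whose codimensions add up to less than $2\dim V$. Then the span of $\mathcal B\circ\mathcal A$ has codimension at most $\max(\dim V',\dim V'')$ in $\Hom(V',V'')$.
\end{lem}

\begin{proof}
Let $\Psi\subset\Hom(V'',V')$ be the annihilator of this span under the trace pairing. Take $\psi\in\Psi$, of rank $r$. The bilinear form $(\beta,\alpha)\mapsto\tr(\psi\beta\alpha)$ has rank $r\dim V$. It vanishes on $\mathcal B\times\mathcal A$, so its rank is at most the sum of the two codimensions. Hence $r\leq1$.

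If two non-zero elements of $\Psi$ have different images, they have the same kernel, since their sum has rank at most one. It follows that the non-zero elements of $\Psi$ either all have the same image or all have the same kernel. So $\dim\Psi\leq\max(\dim V',\dim V'')$.
\end{proof}

\begin{prop}\label{th:three}
Suppose that each of $A$, $X$ and $C$ forms an admissible pair with $E$, that $|k|\geq2$, and that
\[
hf(A,X)+hf(X_k,C)<2v_X.
\]
Then $hf(A,C)\geq(|k|-1)\big(v_Av_C-\max(v_A,v_C)\big)$.
\end{prop}

\begin{proof}
Replacing $(A,X,C,k)$ by $(C,X_k,A,-k)$ if necessary, assume that $k>0$. Fix $s$ with $0\leq s\leq k-2$, and put $t=k-1-s\geq1$. We have
\[
F(A,C_{-s})\supset F(X_t,C_{-s})\circ F(X_1,X_t)\circ F(A,X_1).
\]
The middle factor contains an isomorphism, by Lemma \ref{th:self}(c). By Lemma \ref{th:onestep}(c), the outer factors have codimensions
\[
f(C_{-s-1},X_t)\leq hf(C,X_k)\qquad\text{and}\qquad f(X,A)\leq hf(A,X).
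\]
Lemma \ref{th:linear} now gives $f(A,C_{-s})\geq v_Av_C-\max(v_A,v_C)$. Sum over the $k-1$ values of $s$, and apply Proposition \ref{th:filtration}.
\end{proof}

\section{Conclusion of argument}\label{sec:conclusion}

Let $(L_i)$ be an admissible family, and write $\tau_i=\tau_{L_i}$. A symplectomorphism which is symplectically isotopic to the identity preserves the isomorphism class of every sphere, by (F1). So for each theorem, it is enough to verify the hypotheses of the following ping-pong lemma.

\begin{lem}\label{th:pingpong}
Let $k_i\geq1$ be integers. Suppose that $\Omega_i$ are sets of spheres such that:
\begin{itemize}
\item[(a)] if $X\in\Omega_i$ and $l\neq i$, then $2\leq hf(L_i,X)<hf(L_l,X)$;
\item[(b)] if $j\neq i$, $X\in\Omega_j\cup\{L_j\}$ and $|k|\geq k_i$, then $\tau_i^kX\in\Omega_i$.
\end{itemize}
Then no non-trivial reduced word in the $\tau_i^{k_i}$ preserves the isomorphism class of every sphere.
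\end{lem}

\begin{proof}
After conjugation, the word is $g=\tau_{i_r}^{e_r}\cdots\tau_{i_1}^{e_1}$, where consecutive indices are distinct, $|e_s|\geq k_{i_s}$, and either $r=1$ or $i_r\neq i_1$. If $r=1$, take any $j\neq i_1$ and put $X=gL_j$. Otherwise, take $j=i_r$ and put $X=\tau_j^{-e_r}gL_j$. In both cases, (b) shows that $X\in\Omega_i$ for some $i\neq j$. By (a), $hf(L_j,gL_j)=hf(L_j,X)>2$. Hence $gL_j\not\cong L_j$.
\end{proof}

In the two proofs below, given a sphere $X$, we write $a_l=hf(L_l,X)$.

\subsubsection*{Proof of Theorem \ref{th:first}.}

If there are two spheres, put $\rho=1/2$. If there are more, put $\rho=\sqrt2-1$. In the latter case, multiplying \eqref{eq:first} by the same inequality with $i$ and $j$ exchanged gives $h_{ij}\geq3+2\sqrt2$. So in both cases
\begin{equation}\label{eq:rho}
(1-\rho)h_{ij}\geq1,\qquad\rho(1-\rho)h_{ij}^2\geq1.
\end{equation}
Let $\Omega_i$ consist of the spheres $X$ with $a_i\geq2$ for which there is an integer $\kappa\geq1$ such that
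\[
|a_l-\kappa h_{il}a_i|<\rho\,h_{il}a_i\qquad\text{for all }l\neq i.
\]
Condition (a) follows from \eqref{eq:rho}. We check (b), with $k_i=1$, by showing that $\kappa=|k|$ works for $\tau_i^kX$.

First take $X=L_j$, so that $hf(L_i,\tau_i^kX)=h_{ij}$. For $l=j$, Lemma \ref{th:self}(d) gives $hf(L_j,\tau_i^kX)=|k|h_{ij}^2$ exactly. For $l\neq i,j$, Proposition \ref{th:twosided} bounds the error by $h_{jl}$, which is less than $\rho h_{il}h_{ij}$.

Now take $X\in\Omega_j$, with associated integer $\kappa$. Then $a_i>(1-\rho)h_{ij}a_j\geq2$, so $(L_i,X)$ is admissible. By Proposition \ref{th:twosided}, it is enough to show that $a_l<\rho h_{il}a_i$ for all $l\neq i$. For $l=j$, we have
\[
\rho h_{ij}a_i>\rho(1-\rho)h_{ij}^2a_j\geq a_j.
\]
For $l\neq i,j$, we have $\rho=\sqrt2-1$, and
\[
\frac{a_l}{a_i}<\frac{\kappa+\rho}{\kappa-\rho}\cdot\frac{h_{jl}}{h_{ij}}\leq\frac{1+\rho}{1-\rho}\,(3-2\sqrt2)\,h_{il}=\rho\,h_{il}.
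\]
This proves (b). \qed

\subsubsection*{Proof of Theorem \ref{th:powers}.}

Let $\Omega_i$ consist of all spheres with $2\leq a_i<a_l$ for every $l\neq i$. We need only check (b). Let $|k|\geq k_i$.

For $X=L_j$, we have $hf(L_i,\tau_i^kX)=h_{ij}$ and $hf(L_j,\tau_i^kX)=|k|h_{ij}^2$. If $l\neq i,j$, then Proposition \ref{th:twosided} and \eqref{eq:powers} give
\[
hf(L_l,\tau_i^kX)\geq|k|h_{ij}h_{il}-h_{jl}>h_{ij}.
\]

For $X\in\Omega_j$, we have $a_i>a_j\geq2$, so $(L_i,X)$ is admissible. Proposition \ref{th:twosided} gives $hf(L_j,\tau_i^kX)\geq2a_i-a_j>a_i$. Suppose that $hf(L_l,\tau_i^kX)\leq a_i$ for some $l\neq i,j$. Then Proposition \ref{th:three} applies, with $E=L_i$, $A=L_j$ and $C=L_l$. As $h_{ij},h_{il}\geq2$, it gives
\[
h_{jl}\geq(k_i-1)\big(h_{ij}h_{il}-\max(h_{ij},h_{il})\big)>(k_i-1)(h_{ij}-1)(h_{il}-1).
\]
This contradicts \eqref{eq:powers}. \qed

\section{Examples: optimality of the constants}\label{sec:examples}

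We build a Lefschetz fibration depending on some integer parameters (Section \ref{sec:fibration}), and find spheres in it whose twists satisfy a relation (Section \ref{sec:relation}). We then compute their Floer ranks (Section \ref{sec:ranks}) and choose the parameters (Section \ref{sec:parameters}). For Lefschetz fibrations and matching spheres, we refer to \cite[Sections 15 and 16]{Seidel08}. Lagrangian isotopy is denoted by $\simeq$.

\subsection{A Lefschetz fibration}\label{sec:fibration}

Fix $n\geq2$ and $k\geq1$. Put $q=3$ if $k=1$, and $q=4$ if $k\geq2$. The parameters are integers $m\geq2$ and $N\geq3$, and non-negative integers $P_j,G_j,R_j$ for $1\leq j\leq m$, with
\begin{equation}\label{eq:parameters}
P_j+G_j+R_j=N,\qquad G_1=R_1=0,\qquad P_m=G_m=0,\qquad P_j>0\text{ for }j<m.
\end{equation}
When $k\geq2$, we also require every $G_j$ to be zero.

\paragraph{The fibre.}
Let $W$ be a plumbing of the disc cotangent bundles of $(n-1)$-spheres $\nu_0,\dots,\nu_m$ and $\sigma$. We let $\nu_{j-1}$ meet $\nu_j$ in $G_j$ points, all of the same sign, and we let $\sigma$ meet each $\nu_j$ once. There are no other intersections. For each $j$, there is an exact symplectomorphism $\psi_j$ of $W$, equal to the identity near the boundary, which takes $\nu_j$ to $\sigma$. It is given by $\tau_{\nu_j}\tau_\sigma$, followed by a Hamiltonian isotopy.

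\paragraph{The base.}
On the boundary of a disc $\Delta$, mark points $a_j$, for $a\in\Z/q$ and $0\leq j\leq m$, in the cyclic order
\[
1_m,\dots,1_0,\quad2_m,\dots,2_0,\quad\dots,\quad q_m,\dots,q_0.
\]
Note that $4_j=1_j$ when $q=3$. At each marked point, attach an interval by one of its ends. We call this the \emph{tail} $a_j$, and call $j$ its \emph{level}. For $1\leq j\leq m$,
\begin{itemize}
\item make the tail $4_{j-1}$ cross the tail $2_j$ at $P_j$ points;
\item make the tail $3_{j-1}$ cross the tail $1_j$ at $R_j$ points.
\end{itemize}
All these points are distinct, and there are no other crossings. Thicken the result to a compact orientable surface $B$, which need not be planar. It consists of $\Delta$, a small disc around each crossing, a small disc around the free end of each tail, and bands joining these discs. Each band follows a single tail. We are free to choose the direction in which the tails cross at each crossing.

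\paragraph{The total space.}
Over $\Delta$, and over the discs around the crossings, take the trivial fibration with fibre $W$. Over the disc at the end of a tail of level $j$, take the Lefschetz fibration with one critical point, lying over that end, and with vanishing cycle $\nu_j$. Label each tail of level $j$ with $\sigma$ where it crosses a tail of level $j-1$, and with $\nu_j$ in all the other discs. Over each band, glue by the identity or by $\psi_j^{\pm1}$, so that the labels match. We frame each vanishing cycle by transporting a fixed framing of $\nu_j$ along the tail.

This gives an exact Lefschetz fibration over $B$. After adding a large multiple of an area form on $B$ and rounding the corners, its total space $M$ is an exact symplectic $2n$-manifold with contact type boundary.

\paragraph{Matching spheres.}
For $a\neq b$, join $a_j$ to $b_j$ by a hyperbolic geodesic in $\Delta$, and extend this chord by the two tails. The result is a matching path. Let $[ab]_j=[ba]_j$ be its matching sphere, which we say has level $j$. Over $\Delta$, it is the product of the chord with $\nu_j$.

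By construction, spheres whose levels differ by at least two are disjoint. A sphere of level $j-1$ meets a sphere of level $j$ transversely. There is one intersection point for each crossing of their tails, and there are $G_j$ further points if their chords cross.

The paths of level $j$ lie in a disc in $B$ which contains only their own $q$ critical values. The Dehn twist about a matching sphere acts on matching spheres as the half-twist about its path \cite[Lemma 16.13]{Seidel08}. For one of the two orientations of $B$, which is the one we use, it follows that
\begin{equation}\label{eq:halftwist}
\tau_{[ab]_j}[bc]_j\simeq[ca]_j\qquad\text{whenever $a,b,c$ are distinct and in cyclic order.}
\end{equation}
Also, $hf([ab]_j,[bc]_j)=1$, since the paths can be isotoped to meet only at their common end-point. We name the spheres
\[
x_j=[12]_j,\qquad y_j=[23]_j,\qquad z_j=[34]_j,\qquad d_j=[13]_j,
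\]
and, when $q=4$, $w_j=[41]_j$.

The spheres $z_{j-1}$ and $x_j$ meet in $P_j+G_j+R_j=N$ points. The $G_j$ points over $\Delta$ have the same sign. Reversing a crossing of tails changes the sign of the point over it, and of no other. We choose the crossings so that all $N$ points have the same sign. By (F1),
\begin{equation}\label{eq:N}
hf(z_{j-1},x_j)=N.
\end{equation}

\subsection{The relation}\label{sec:relation}

We take all twists about matching spheres to have small support. When $k=1$, the symbol $\tau_{w_j}$ stands for the identity. Define
\[
\phi_j=\tau_{x_j}^{1-k}\,\tau_{y_j}\,\tau_{w_j}^{-1},\qquad L_j=\phi_0\phi_1\cdots\phi_{j-1}(x_j)\qquad(0\leq j\leq m).
\]
Give $L_j$ the framing transported from $x_j$. We claim that
\begin{equation}\label{eq:zx}
\phi_j(z_j)\simeq x_j.
\end{equation}
For $k=1$, this is an instance of \eqref{eq:halftwist}. For $k\geq2$, the spheres $y_j$ and $w_j$ are disjoint, and \eqref{eq:halftwist} gives $\tau_{y_j}z_j\simeq[24]_j\simeq\tau_{w_j}x_j$, which proves the claim.

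\begin{lem}\label{th:relation}
Let $g=\tau_{L_1}^k\cdots\tau_{L_{m-1}}^k$. Then $\tau_{L_0}^k$ commutes with $g\,\tau_{L_m}^k\,g^{-1}$ in $\pi_0(Symp(M))$.
\end{lem}

\begin{proof}
Put $\delta_j=\tau_{x_j}^k\phi_j$. Writing each $\tau_{L_j}$ as a conjugate of $\tau_{x_j}$, we find that
\[
g(L_m)\simeq\phi_0\,\delta_1\cdots\delta_{m-1}(x_m).
\]
Frame $d_j$ using the isotopy $\tau_{x_j}y_j\simeq d_j$. Then $\delta_j=\tau_{d_j}\tau_{x_j}\tau_{w_j}^{-1}$ in $\pi_0(Symp(M))$.

The spheres $x_j$ and $w_j$ are disjoint from $d_{j+1}$. Indeed, their tails do not cross those of $d_{j+1}$, and when $q=3$ the chords $1_j2_j$ and $1_{j+1}3_{j+1}$ are disjoint. Moreover, $x_{m-1}$ and $w_{m-1}$ are disjoint from $x_m$, because $P_m=G_m=0$. By downward induction on $j$,
\[
\delta_j\cdots\delta_{m-1}(x_m)\simeq\tau_{d_j}\cdots\tau_{d_{m-1}}(x_m).
\]
For $j=1$, the right-hand side is disjoint from $z_0$, because $G_1=R_1=0$. Since $L_0\simeq\phi_0(z_0)$, the spheres $L_0$ and $g(L_m)$ are Lagrangian isotopic to disjoint spheres. So their twists commute.
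\end{proof}

\subsection{The Floer ranks}\label{sec:ranks}

Fix $l$, and for $j\leq l$ put $K_j=\phi_j\cdots\phi_{l-1}(x_l)$, so that $K_l=x_l$. The sphere $K_j$ lies close to the union of the spheres of level at least $j$. By \eqref{eq:zx}, for $i<l$,
\begin{equation}\label{eq:hK}
h_{il}=hf(x_i,K_i)=hf(z_i,K_{i+1}).
\end{equation}
In particular, $h_{l-1,l}=N$.

\begin{lem}\label{th:ranksone}
If $k=1$ and $l\geq i+2$, then $h_{il}=P_{i+1}\,G_{i+2}\cdots G_{l-1}\,R_l$.
\end{lem}

\begin{proof}
From the cyclic order of the marked points and the list of crossings, we read off
\[
|z_{j-1}\cap y_j|=P_j,\qquad|y_{j-1}\cap y_j|=G_j,\qquad|y_{j-1}\cap x_j|=R_j.
\]
In each case the points have the same sign. In the first case, this is because $y_j$ agrees with $x_j$ over the tail $2_j$. In the third, it is because $y_{j-1}$ agrees with $z_{j-1}$ over the tail $3_{j-1}$. So the three numbers are also the Floer ranks.

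If $j<l$, a sphere $S$ of level $j-1$ is disjoint from $K_{j+1}$. Hence \eqref{eq:triangle} gives $hf(S,K_j)=hf(S,y_j)\,hf(y_j,K_{j+1})$. Apply this repeatedly to \eqref{eq:hK}.
\end{proof}

For $k\geq2$, put
\[
D_j=\begin{pmatrix}P_j&0\\0&R_j\end{pmatrix},\qquad
T=\begin{pmatrix}k-1&k\\k-2&k-1\end{pmatrix},\qquad
T'=\begin{pmatrix}1&0\\2&1\end{pmatrix},\qquad
\one=\begin{pmatrix}1\\1\end{pmatrix}.
\]

\begin{lem}\label{th:rankstwo}
If $k\geq2$ and $i<l$, then $h_{il}=\one^\top D_{i+1}TD_{i+2}T\cdots TD_l\one$. This number is at least $N$.
\end{lem}

\begin{proof}
Put $\mathbf c_j=D_{j+1}T\cdots TD_l\one$ for $j<l$. The first row of $T$ is positive, so \eqref{eq:parameters} gives $\one^\top\mathbf c_j\geq N$. We prove two upper bounds, and then use Proposition \ref{th:twosided} to see that both are attained. Inequalities between vectors are meant entry by entry.

Let $1\leq j<l$. Let $S$ be a sphere of level $j-1$, whose tails cross $2_j$ at $\alpha$ points and $1_j$ at $\beta$ points. We omit the subscript $j$ from spheres of level $j$. The spheres $x$, $y$, $w$, $d$ and $[24]$ meet $S$ in $\alpha+\beta$, $\alpha$, $\beta$, $\beta$ and $\alpha$ points respectively. Each of $y$, $w$ and $[24]$ has Floer rank one with $x$. So by \eqref{eq:triangle}, each successive application of $\tau_x^{\pm1}$ to one of them raises its rank with $S$ by at most $\alpha+\beta$. Using $\tau_xy\simeq d$ and $\tau_x^{-1}w\simeq[24]$, we obtain
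\[
\big(hf(S,\tau_x^{1-k}w),\,hf(S,\tau_x^{1-k}y)\big)\leq(\alpha,\beta)\,T,\qquad
\big(hf(S,\tau_xw),\,hf(S,\tau_xy)\big)\leq(\alpha,\beta)\,T'.
\]
The sphere $K_{j+1}$ is disjoint from $S$ and from $x$, and $y$ is disjoint from $w$. For any integer $s$, two applications of \eqref{eq:triangle} therefore give
\[
hf(S,\tau_x^s\tau_y\tau_w^{-1}K_{j+1})\leq hf(S,\tau_x^sw)\,hf(w,K_{j+1})+hf(S,\tau_x^sy)\,hf(y,K_{j+1}).
\]
Let $\mathbf b_j$ be the column vector with entries $hf(w_j,K_{j+1})$ and $hf(y_j,K_{j+1})$. Taking $s=1-k$ and $s=1$, we get
\begin{equation}\label{eq:upper}
hf(S,K_j)\leq(\alpha,\beta)\,T\,\mathbf b_j,\qquad hf(S,\tau_x^kK_j)\leq(\alpha,\beta)\,T'\,\mathbf b_j.
\end{equation}
For $S=w_{j-1}$ and $S=y_{j-1}$, the vector $(\alpha,\beta)$ is $(P_j,0)$ and $(0,R_j)$ respectively. So $\mathbf b_{j-1}\leq D_jT\mathbf b_j$. Counting intersection points gives $\mathbf b_{l-1}\leq D_l\one$. Hence $\mathbf b_j\leq\mathbf c_j$ for all $j<l$.

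We now show that $h_{jl}=\one^\top\mathbf c_j$, by downward induction on $j$. This holds for $j=l-1$. Assume it for some $j\geq1$, and take $S=z_{j-1}$, so that $(\alpha,\beta)=\one^\top D_j$. By \eqref{eq:upper},
\[
hf(S,K_j)\leq\one^\top D_jT\mathbf c_j,\qquad hf(S,\tau_x^kK_j)\leq\one^\top D_jT'\mathbf c_j.
\]
Every entry of $T+T'$ equals $k$, so the right-hand sides add up to $kNh_{jl}$. On the other hand, $hf(x,S)=N$ and $hf(x,K_j)=h_{jl}$ are both at least three. So Proposition \ref{th:twosided} applies with $E=x$, and shows that the left-hand sides add up to at least $kNh_{jl}$. Both inequalities are therefore equalities. By \eqref{eq:hK}, the first says that $h_{j-1,l}=\one^\top\mathbf c_{j-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{th:sharp}}\label{sec:parameters}

We may assume that $\theta>\theta_k$ is rational. We first choose $m$ and the ratios $p_j=P_j/N$, $r_j=R_j/N$ so that
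\begin{equation}\label{eq:middle}
0<h_{il}\leq\theta\,h_{ij}h_{jl}\qquad\text{for }i<j<l.
\end{equation}

\subsubsection*{Case $k=1$.}

Starting from $r_1=0$, and for as long as $r_j<1$, define
\[
p_j=\frac{1-r_j}{1+r_j},\qquad r_{j+1}=\min(1,\theta/p_j).
\]
The maximum of $r(1-r)/(1+r)$ on $[0,1]$ is $3-2\sqrt2=\theta_1$. So $\theta/p_j\geq(\theta/\theta_1)r_j$. As $r_2>0$ and $\theta>\theta_1$, the sequence reaches $r_m=1$ for some $m\geq2$. Put $p_m=0$.

We have $p_j+p_jr_j+r_j=1$ for all $j$. So \eqref{eq:parameters} holds with $G_j=Np_jr_j$, whenever $N\geq3$ clears the denominators. By Lemma \ref{th:ranksone}, for $i<l$,
\[
h_{il}=N^{l-i}\prod_{i<s<l}p_sr_{s+1}.
\]
Each factor $p_sr_{s+1}$ lies in $(0,\theta]$, and $h_{il}=p_jr_{j+1}\,h_{ij}h_{jl}$ for $i<j<l$. This gives \eqref{eq:middle}.

\subsubsection*{Case $k\geq2$.}

Choose $m\geq2$ with $k-1+1/(m-1)\leq\theta$. Put $p_j=(m-j)/(m-1)$ and $r_j=1-p_j$. For $i<j<l$, consider the row and column vectors
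\[
(\xi_1,\xi_2)=\one^\top D_{i+1}T\cdots TD_j,\qquad(\eta_1,\eta_2)^\top=D_{j+1}T\cdots TD_l\one.
\]
By Lemma \ref{th:rankstwo}, we have $h_{ij}=\xi_1+\xi_2$ and $h_{jl}=\eta_1+\eta_2$, and
\[
\frac{h_{il}}{h_{ij}h_{jl}}=k-1+\frac{\xi_1\eta_2-\xi_2\eta_1}{h_{ij}h_{jl}}=k-1+\frac{\xi_1}{\xi_1+\xi_2}-\frac{\eta_1}{\eta_1+\eta_2}.
\]
The first column of $T$ is smaller than the second. So $(\xi_1,\xi_2)=(\xi_1',\xi_2')D_j$ with $0\leq\xi_1'\leq\xi_2'$, and hence $\xi_1/(\xi_1+\xi_2)\leq p_j$. Similarly, the first row of $T$ is larger than the second, so $\eta_1/(\eta_1+\eta_2)\geq p_{j+1}$. As $p_j-p_{j+1}=1/(m-1)$, this gives \eqref{eq:middle}.

\subsubsection*{The remaining triples.}

In both cases, keep $m$, $p_j$ and $r_j$ fixed, and let $N$ tend to infinity through multiples of a common denominator. For $i<l$, the rank $h_{il}$ is a fixed positive multiple of $N^{l-i}$. So all the ranks tend to infinity. For $i<j<l$, the two ratios $h_{jl}/(h_{ij}h_{il})$ and $h_{ij}/(h_{il}h_{jl})$ are $O(N^{-2})$. Together with \eqref{eq:middle}, this gives all the required inequalities once $N$ is large. Finally, the commutator in Lemma \ref{th:relation} is a non-trivial reduced word in $\tau_{L_0}^k,\dots,\tau_{L_m}^k$. \qed

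\end{document}
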